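# Framed means étale in K-theory: a short construction of norms on motivic spaces with transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shin proved that motivic spaces with framed transfers, and with five other kinds of transfers, have multiplicative norms. He deduced a recognition principle for normed motivic spectra. We give a shorter proof in the same generality. The main step expresses the nerve of the category of framed correspondences as a single pullback, built from the absolute cotangent complex, whose three terms carry norms by descent. Compatibility of norms with group completion follows from the diagonal $S^1\to p_\otimes S^1$.

## 1. Introduction

### 1.1 Statements

Let $\mathcal B$ be the category of quasi-compact quasi-separated algebraic spaces, and let $\mathrm{Sm}_S\subset\mathcal B_{/S}$ consist of the smooth ones. Let $\mathrm{Span}$ be the $(2,1)$-category of spans $S\xleftarrow{p}T\xrightarrow{f}S'$ in $\mathcal B$ with $p$ finite étale.

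A *normed object* of an ∞-category $\mathcal X$ is a functor $\mathrm{Span}^{op}\to\mathcal X$ preserving finite products. The span above acts by $p_\otimes f^*$. A *normed map* is a natural transformation. Normed objects of $\mathrm{Cat}_\infty$ are the norm monoidal ∞-categories of [S1].

Let $\mathrm{Span}^{\rm fold}$ be the subcategory where $p$ is a sum of fold maps. Product-preserving presheaves on it are the same as product-preserving presheaves of commutative monoids on $\mathcal B$ [BH, Prop. C.5]. A *normed structure* on such a presheaf is an extension to $\mathrm{Span}$. Since $\mathrm{Span}$ is semiadditive, every normed object lifts uniquely to commutative monoids.

Let $C^F(S)$ be the ∞-category of smooth $S$-spaces and correspondences $X\xleftarrow{f}Z\to Y$ of flavour $F$:

| $F$ | condition or structure on $f$ |
|---|---|
| $+$ | open and closed immersion |
| fét, fsyn, fflat | finite étale, finite syntomic, finite locally free |
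| orfsyn, orfgor | finite syntomic, resp. finite locally free, with an isomorphism $\mathcal O_Z\cong\omega_f$ |
| fr | finite syntomic, with a path from $0$ to the cotangent complex $L_f$ in $K(Z)$ |

These are constructed in [E1, E2, HJNTY, HJNY]. They are semiadditive for $F\ne+$. They form a diagram of presheaves of symmetric monoidal ∞-categories
$$
\begin{array}{ccccccccc}
C^{+}&\to&C^{\text{fét}}&\to&C^{\rm fr}&\to&C^{\rm orfsyn}&\to&C^{\rm orfgor}\\
&&&&&&\downarrow&&\downarrow\\
&&&&&&C^{\rm fsyn}&\to&C^{\rm fflat}.
\end{array}\tag{1}
$$

Let $P^F(S)=\mathcal P_\Sigma(C^F(S))$ be the ∞-category of product-preserving presheaves, and let $\gamma X$ be the presheaf represented by $X$. Let $H^F(S)\subset P^F(S)$ consist of the presheaves whose restriction to $\mathrm{Sm}_S$ is an $\mathbb A^1$-invariant Nisnevich sheaf. For $F\neq +$, let $H^{F,\rm gp}(S)$ consist of its grouplike objects. Put $SH^F(S)=H^F(S)[\mathbf T^{-1}]$, where $\mathbf T=\mathbb A^1/\mathbb G_m$. Thus $H^+=H_\bullet$ and $SH^+=SH$.

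**Theorem A** ([S1, Thms. 1.1, 5.1, 5.2]). *For every flavour $F$, the presheaves $C^F$, $P^F$, $H^F$ on $\mathcal B$ have normed structures. The functors $C^F\to P^F\to H^F$ and those induced by (1) form a diagram of normed functors. For $F=+$ these are the norms of Bachmann–Hoyois. In particular, $H^{\rm fr}$ and $H_\bullet\to H^{\rm fr}$ are normed.*

**Theorem B** ([S1, Thm. 1.2]). *The functors $H^{\rm fr}\to H^{\rm fr,gp}\to SH$ are normed. For a perfect field $k$, the second induces an equivalence of ∞-categories of normed algebras*
$$\mathrm{NAlg}(H^{\rm fr,gp}|k)\simeq \mathrm{NAlg}(SH^{\rm veff}|k).$$

### 1.2 Previous work and what is new

Bachmann and Hoyois constructed norms on $H_\bullet$ and $SH$, and showed that étale sheaves of commutative monoids have canonical norms [BH]. Bachmann treated finite étale transfers [Ba1]. Theorems A and B are due to Shin [S1]; his later article [S2] is an exposition of that work. I know of no other proof.

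The difficulty is that $K$-theory, and hence $C^{\rm fr}$, does not satisfy étale descent. Shin develops normed labeling functors and repeats the construction of $C^{\rm fr}$ from [E1, §4] with norms. The present proof differs from his in three places.

1. **Framed correspondences (§3).** A map is étale when the absolute cotangent complex pulls back along it. Imposing this condition in $K$-theory defines the whole nerve of $C^{\rm fr}$ by one formula, (3), from which the norms can be read off. No normed labeling functors are needed. The definition in [E1] is recalled only to check that it gives the same category.
2. **Group completion (§5).** A direct induction using the diagonal of the circle replaces the distributive law and the theory of polynomial functors [S1, §§2.3, 2.4, 3.2, 4.6].
3. **Motivic localization (§4).** Norms send generating equivalences to generating equivalences. So we need neither motivic patterns, nor monadic resolutions, nor the compatibility of transfers with Nisnevich sheafification used in [S1, §4].

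The first two are the new ingredients. The third is the method of [BH].

Several ideas are borrowed. The use of descent for $F\ne\rm fr$, the final adjunction argument and the application in §6 follow Shin. Detecting group completion by suspension appears in [S1, §§2.3–2.4], in an argument credited to Bachmann. Our induction is a form of isotropy separation from equivariant homotopy theory. The passage from filtered objects to their cofibres in §3.3 also appears in [E2, App. B].

## 2. Norms by descent

The following is a form of [BH, Prop. C.11]. We prove it because we need its last sentence.

**Lemma 1.** *Let $\mathcal X$ have limits, and let $A$ be an étale sheaf on $\mathcal B$ of commutative monoids in $\mathcal X$. Then $A$ has a unique normed structure. If $A'$ is any normed object, every map $A'\to A$ of presheaves of commutative monoids is uniquely normed.*

*Proof.* By the Yoneda lemma we may take $\mathcal X$ to be spaces, in a larger universe. Let $i:\mathrm{Span}^{\rm fold}\to\mathrm{Span}$ be the inclusion and $i_*$ the right Kan extension of presheaves. At $S$, the counit $i^*i_*A\to A$ is the restriction map
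$$\mathrm{Map}(i^*h_S,A)\to\mathrm{Map}(h^{\rm fold}_S,A),$$
where $h_S$ and $h_S^{\rm fold}$ are the representable presheaves.

The map $h_S^{\rm fold}\to i^*h_S$ is a monomorphism. It is étale-locally surjective, since finite étale maps are locally fold maps. So it becomes an equivalence of commutative monoids after sheafification, and the counit is an equivalence.

Thus $i_*A$ is a normed structure on $A$. It has the stated mapping property by adjunction. Uniqueness follows because $i^*$ is conservative. ∎

Each $C^F(S)$ is the ∞-category associated with a Segal space $N^F_\bullet(S)$. Its $n$-simplices are chains of $n$ correspondences, and $N_0^F(S)=\mathrm{Sm}_S^{\simeq}$. Diagram (1) comes from a diagram of presheaves of commutative monoids in Segal spaces. Passing from a Segal space to its ∞-category preserves finite products, so it is enough to put norms on this diagram.

For $F\ne\rm fr$, the presheaf $N^F$ is an étale sheaf. Indeed, algebraic spaces, their morphisms and trivializations of $\omega_f$ all satisfy descent, and the conditions on $f$ are local. Lemma 1 therefore gives norms on these $N^F$ and on the diagram they form. It also makes $N^{\rm fr}\to N^{\rm orfsyn}$ normed, for any normed structure on $N^{\rm fr}$.

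It remains to put norms on $N^{\rm fr}$ and on the map $N^{\text{fét}}\to N^{\rm fr}$.

## 3. Framed correspondences as a pullback

### 3.1 The construction

Let $\mathrm{Syn}_S\subset\mathcal B_{/S}$ consist of the syntomic $S$-spaces. Let
$$\pi:\mathrm{Perf}_S\to\mathrm{Syn}_S^{op}$$
be the cocartesian fibration of perfect complexes. Its objects are pairs $(X,E)$. A morphism $(X,E)\to(X',E')$ is a map $g:X'\to X$ together with a map $g^*E\to E'$. It has finite coproducts, given by $(X\times_SX',\ \mathrm{pr}_1^*E\oplus \mathrm{pr}_2^*E')$.

The cotangent complex is a section $L:X\mapsto(X,L_{X/S})$ of $\pi$. By flatness, $L$ preserves finite coproducts and commutes with base change in $S$. Perfect complexes satisfy étale descent. Hence, as $S$ varies, $\pi$ and $L$ are maps of étale sheaves of symmetric monoidal ∞-categories under coproduct.

Let $I_n$ be the poset of intervals $[i,j]\subset[n]$, ordered by inclusion. Write $N=N^{\rm fsyn}$. Then $N_n(S)$ is the groupoid of functors $X:I_n\to\mathrm{Syn}_S^{op}$ such that each $X_{ii}$ is smooth, each $X_{ik}\to X_{ij}$ is finite syntomic, and
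$$X_{il}=X_{ik}\times_{X_{jk}}X_{jl}\qquad(i\le j\le k\le l).$$

For such an $X$, define two stable ∞-categories.

* $\mathcal E_X$ consists of the lifts $E:I_n\to\mathrm{Perf}_S$ of $X$ such that, after pullback to $X_{il}$,
$$E_{il}=E_{ik}\sqcup_{E_{jk}}E_{jl}\qquad(i\le j\le k\le l).\tag{2}$$
* $\mathcal E'_X\subset\mathcal E_X$ is the full subcategory where all the maps $E_{ij}|_{X_{ik}}\to E_{ik}$ are equivalences.

The lift $LX=L\circ X$ lies in $\mathcal E_X$, by base change for the cotangent complex of the flat map $X_{jl}\to X_{jk}$. It lies in $\mathcal E'_X$ exactly when all the maps $X_{ik}\to X_{ij}$ are étale. A framing of $X$ will be a lift of the point $[LX]\in K(\mathcal E_X)$ to $K(\mathcal E'_X)$.

To say this in families, let $\mathrm{Bun}\subset\mathrm{Fun}([1],\mathrm{Cat}_\infty)$ be the following subcategory. Its objects are functors $\mathcal A\to Y$ with $Y$ a space and with stable fibres. Its morphisms are the squares that are exact on fibres. Limits in $\mathrm{Bun}$ are computed in $\mathrm{Fun}([1],\mathrm{Cat}_\infty)$.

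Fibrewise $K$-theory is the functor
$$\mathbf K:\mathrm{Bun}\to\mathrm{Spc},\qquad \mathbf K\mathcal A=\operatorname*{colim}_{y\in Y}K(\mathcal A_y).$$
It preserves finite products because $K$ does. There are natural maps $\mathcal A^\simeq\to\mathbf K\mathcal A\to Y$, and the second has fibres $K(\mathcal A_y)$.

The categories $\mathcal E'_X\subset\mathcal E_X$ are the fibres over $N_n(S)$ of full subcategories
$$\mathcal E'_n(S)\subset\mathcal E_n(S)\subset N_n(S)\times_{\mathrm{Fun}(I_n,\mathrm{Syn}_S^{op})}\mathrm{Fun}(I_n,\mathrm{Perf}_S).$$
Their defining conditions are étale-local on $S$. They are preserved by simplicial operators, base change and pointwise coproducts, and these operations are exact on fibres. So $\mathcal E'\to\mathcal E$ is a map of étale sheaves of commutative monoids in $\mathrm{Fun}(\Delta^{op},\mathrm{Bun})$. Likewise $L:N\to\mathcal E^\simeq$ is a map of étale sheaves of commutative monoids in simplicial spaces. By Lemma 1, both maps are normed.

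Define
$$\boxed{\ \mathrm{Fr}=N\times_{\mathbf K\mathcal E}\mathbf K\mathcal E'\ }\tag{3}$$
using the composite $N\xrightarrow{L}\mathcal E^\simeq\to\mathbf K\mathcal E$. Since $\mathbf K$ preserves finite products, this is a pullback of normed simplicial spaces. Hence **$\mathrm{Fr}$ is normed**, and so is the map
$$N^{\text{fét}}=N\times_{\mathcal E^\simeq}\mathcal E'^{\simeq}\longrightarrow\mathrm{Fr}.\tag{4}$$

We now identify $\mathrm{Fr}$ with $N^{\rm fr}$. Norms play no part in this.

### 3.2 The simplices of Fr

For $X\in N_n(S)$, write its consecutive correspondences as $X_{i-1}\xleftarrow{f_i}Z_i\xrightarrow{g_i}X_i$.

**Lemma 2.** *The fibre of $\mathrm{Fr}_n(S)\to N_n(S)$ over $X$ is $\prod_{i=1}^n\mathrm{Path}_{K(Z_i)}(0,L_{f_i})$. Hence $\mathrm{Fr}(S)$ is a Segal space with objects $\mathrm{Sm}_S^\simeq$, whose morphisms are the framed correspondences.*

*Proof.* Given exact functors $a:\mathcal A\to\mathcal C$ and $b:\mathcal A'\to\mathcal C$, the stable ∞-category of triples $(x,y,ax\to by)$ has $K$-theory $K(\mathcal A)\times K(\mathcal A')$. This is Waldhausen's additivity theorem [W], applied to the cofibre sequence $(0,y)\to(x,y)\to(x,0)$.

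By pasting, condition (2) is equivalent to its instances $E_{il}=E_{i,l-1}\sqcup_{E_{i+1,l-1}}E_{i+1,l}$ for $l-i\geq2$. These say that $E$ is the $\pi$-left Kan extension of its restriction to the intervals of length at most one. Thus $\mathcal E_X$ is the ∞-category of data
$$V_i\in\mathrm{Perf}(X_i),\qquad W_i\in\mathrm{Perf}(Z_i),\qquad f_i^*V_{i-1}\oplus g_i^*V_i\to W_i.$$
By additivity, the $V_i$ and $W_i$ give an equivalence
$$K(\mathcal E_X)\simeq\prod_iK(X_i)\times\prod_iK(Z_i).$$
The same holds with $W_i$ replaced by $\kappa_i=\mathrm{cofib}(f_i^*V_{i-1}\to W_i)$, since this changes the map by a shear.

The subcategory $\mathcal E'_X$ is defined by $\kappa_i=0$ for all $i$; its other conditions then follow from (2). So it is the ∞-category of objects $V_i$ with maps $g_i^*V_i\to f_i^*V_{i-1}$. Applying additivity to one $V_i$ at a time gives $K(\mathcal E'_X)\simeq\prod_iK(X_i)$. Therefore
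$$K(\mathcal E'_X)\to K(\mathcal E_X)\xrightarrow{(\kappa_i)}\prod_iK(Z_i)$$
is a fibre sequence. Since $\kappa_i(LX)=L_{f_i}$, the fibre of the first map over $[LX]$ is as claimed. This identification commutes with restriction to the edges $[i-1,i]$, which gives the Segal condition. ∎

### 3.3 Agreement with the original definition

Lemma 2 would allow (3) to serve as the definition of framed correspondences. We check that composition, tensor product and base change agree with the usual ones.

Here is the definition from [E1, §§4.1–4.2], with smooth vertices. Let $Y=(Y_0\leftarrow\dots\leftarrow Y_m)$ be a chain of finite syntomic maps in $\mathrm{Syn}_S$. Write $\mathrm{Ar}$ for the arrow category. Let $\mathrm{Gap}(Y)$ be the stable ∞-category of lifts $G:\mathrm{Ar}[m]\to\mathrm{Perf}_S$ of $(a\le b)\mapsto Y_b$ such that $G_{aa}=0$ and each $G_{ab}|_{Y_c}\to G_{ac}\to G_{bc}$ is a cofibre sequence. The relative cotangent complexes form an object $\mathcal L_Y=(L_{Y_b/Y_a})$ of it.

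Let $D_n$ be the category of chains $\tau=([i,j_0]\subset\dots\subset[i,j_m])$ in $I_n$. A morphism is a simplicial operator followed by a decrease of $i$. By definition, the fibre of $N_n^{\rm fr}\to N_n$ over $X$ is
$$\lim_{\tau\in D_n}\mathrm{Path}_{K(\mathrm{Gap}(X\tau))}(0,\mathcal L_{X\tau}).\tag{5}$$
This gives a Segal space. For $n=0$ the limit is a point. For $n=1$, projection to the chain $[0,0]\subset[0,1]$ identifies it with $\mathrm{Path}_{K(Z_1)}(0,L_{f_1})$ [E1, Thm. 4.1.23, Prop. 4.2.31].

The tensor product is obtained by applying this definition to the $\mathrm{Fin}_*$-diagram given by the coproducts of §3.1 [E1, §4.3]. Base change is obtained in the same way from the functoriality of $\pi$ in $S$. The map from $N^{\text{fét}}$ is induced by $(-)^\simeq\to K$ [E1, 4.3.15].

**Proposition 3.** *There is an equivalence $\mathrm{Fr}\simeq N^{\rm fr}$ of presheaves of commutative monoids in Segal spaces, under $N^{\text{fét}}$.*

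*Proof.* Let $\mathrm{cof}:\mathrm{Ar}(\mathrm{Perf}_S)\to\mathrm{Perf}_S$ send $(Y,E)\to(Y',E')$ to $(Y',\mathrm{cofib}(E|_{Y'}\to E'))$. For $E\in\mathcal E_X$ and $\tau\in D_n$, put
$$\kappa(E)_\tau=\mathrm{cof}\circ\mathrm{Ar}(E\circ\tau)\in\mathrm{Gap}(X\tau).$$
This is a section of the cocartesian fibration over $D_n$ with fibres $\mathrm{Gap}(X\tau)$. It is cocartesian on simplicial operators by construction. It is cocartesian on a decrease of $i$ because parallel maps in the pushout square (2) have the same cofibre. So we have an exact functor
$$\kappa:\mathcal E_X\to\lim_{\tau\in D_n}\mathrm{Gap}(X\tau).$$

It vanishes on $\mathcal E'_X$. It sends $LX$ to $(\mathcal L_{X\tau})_\tau$, since the relative cotangent complex is the functor $\mathrm{cof}\circ\mathrm{Ar}(L)$. Applying $K$ therefore maps the fibre of $K(\mathcal E'_X)\to K(\mathcal E_X)$ over $[LX]$ to (5).

The formula for $\kappa$ uses only composition of functors and $\mathrm{cof}$, so it is natural in $X$ and $[n]$. It is also natural, coherently, for maps of fibrations that preserve cocartesian edges and are exact on fibres. Indeed, such maps preserve the full subcategory $\mathrm{Cof}\subset\mathrm{Fun}([1]^2,\mathrm{Perf}_S)$ of relative cofibre squares, and $\mathrm{cof}$ is the zigzag of restriction functors
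$$\mathrm{Ar}(\mathrm{Perf}_S)\xleftarrow{\ \simeq\ }\mathrm{Cof}\to\mathrm{Perf}_S.$$
Coproducts and base change form a diagram of such maps, compatible with $L$. Hence we obtain a map $\mathrm{Fr}\to N^{\rm fr}$ of presheaves of commutative monoids. Naturality in $(-)^\simeq\to K$ places it under $N^{\text{fét}}$.

In degrees $0$ and $1$ this map is the equivalence of Lemma 2. Both sides are Segal spaces, so it is an equivalence. ∎

By §2, (3), (4) and Proposition 3, **diagram (1) is a diagram of normed ∞-categories.**

## 4. Proof of Theorem A

For $p:T\to S$ finite étale, let $R_p:\mathrm{Sm}_T\to\mathrm{Sm}_S$ be Weil restriction, the right adjoint of base change. Étale-locally on $S$ it is a finite product. Applying it to spans gives the usual normed structure on $C^+$ [BH, §6.1]. By the uniqueness in Lemma 1, this is the structure constructed above. Hence, in every flavour,
$$p_\otimes\circ\gamma\simeq\gamma\circ R_p.\tag{6}$$

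The construction $\mathcal P_\Sigma$ freely adjoins sifted colimits [HTT, 5.5.8.15] and preserves finite products. So the $P^F$ form a diagram of normed objects in $\mathrm{Cat}_\infty^{\rm sift}$, the ∞-category of ∞-categories with sifted colimits and functors preserving them. Pullbacks, the functors induced by (1), and the tensor product in each variable also preserve finite sums. They therefore preserve all colimits.

We need two formal facts. The first is [BH, Lemma 2.10].

**Lemma 4.** *Let $W$ be a class of maps in $P^F(S)$ closed under $w\mapsto w\sqcup\mathrm{id}_{\gamma X}$. If a functor $G$ preserves sifted colimits and inverts $W$, then it inverts the strongly saturated class generated by $W$.*

*Proof.* Consider the maps $u$ such that $G(u\sqcup\mathrm{id}_A)$ is invertible for every $A$. This class contains $W$, because the $\gamma X$ generate under sifted colimits. It contains the equivalences and satisfies two-out-of-three. It is closed under sifted colimits and finite sums, hence under all colimits of arrows. So it is strongly saturated. ∎

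Call $q:x\to x'$ an *epimorphism* if $\mathrm{Map}(x',-)\to\mathrm{Map}(x,-)$ is an inclusion of components.

**Lemma 5.** *Let $D:\mathcal J\to\mathcal X$ be a functor, and let $q_a:D(a)\to D'(a)$ be epimorphisms. Suppose that for each $a\to b$ the composite $D(a)\to D(b)\to D'(b)$ factors through $q_a$. Then $D'$ and $q$ extend uniquely to a functor and a natural transformation.*

*Proof.* The spaces $\mathrm{Map}(D'(a),x)$ form a subfunctor of $(a,x)\mapsto\mathrm{Map}(D(a),x)$. Apply the Yoneda lemma. ∎

The ∞-category $H^F(S)$ is the localization of $P^F(S)$ at the following maps:

* **(a)** $\gamma V\to\gamma X$, for $V\to X$ a vector bundle of locally constant rank;
* **(b)** $|\gamma\check C_\bullet(U/X)|\to\gamma X$, for the Čech nerve of a Nisnevich covering map $U\to X$, that is, an étale map surjective on $k$-points for every field $k$.

Both classes are closed under sum with $\mathrm{id}_{\gamma Y}$. Both are preserved by base change and by the functors of (1).

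They are also preserved by norms, by (6). Indeed, $R_p$ preserves vector bundles, étale maps and Čech nerves. It preserves surjectivity on field-valued points, because $\mathrm{Spec}\,k\times_ST$ is a finite sum of spectra of fields.

Apply Lemma 4 to each of these functors followed by motivic localization. We find that they all preserve motivic equivalences.

The localization $P^F(S)\to H^F(S)$ is an epimorphism in $\mathrm{Cat}_\infty^{\rm sift}$. A functor factors through it exactly when it inverts motivic equivalences. Now apply Lemma 5, with $\mathcal J$ the product of $\mathrm{Span}^{op}$ and the poset indexing (1). The resulting functors $H^F$ preserve finite products, since being local over $S\sqcup S'$ means being local over each summand.

By the uniqueness in Lemma 5, the underlying tensor products and pullbacks are the usual ones. For $F=+$ we have extended Weil restriction by sifted colimits and localized, which is the construction of [BH]. This proves Theorem A. ∎

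## 5. Group completion

Let $j:U\to S$ be smooth. A correspondence from $X$ to $Y_U$ over $U$ is the same as a correspondence from $X$ to $Y$ over $S$. So $j^*$ has a left adjoint $j_\sharp$ on $C^F$ and on $P^F$, with $j_\sharp\gamma X=\gamma X$. Checking on representables gives the projection formula
$$j_\sharp j^*A\simeq\gamma U\otimes A.\tag{7}$$

Now let $F\neq+$. By semiadditivity, objects of $P^F(S)$ are presheaves of $E_\infty$-monoids, and colimits are computed objectwise in $E_\infty$-monoids. So $\Sigma A$ is the objectwise bar construction, which is grouplike, and $A^{\rm gp}=\Omega\Sigma A$. Thus group completion is the localization at

* **(c)** the *$\Sigma$-equivalences*, meaning the maps $u$ with $\Sigma u$ invertible.

These are preserved by sums, tensor products and all colimit-preserving functors.

**Proposition 6.** *For $p:T\to S$ finite étale, $p_\otimes:P^F(T)\to P^F(S)$ preserves $\Sigma$-equivalences.*

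*Proof.* We induct on the maximal degree $d$ of $p$. After decomposing $S$, we may assume the degree is constant. The cases $d\le1$ are trivial, so let $d\ge2$.

Let $u$ be a $\Sigma$-equivalence, and put $Q=\mathrm{cofib}(\Sigma p_\otimes u)$. This is the cofibre of a map of presheaves of connective spectra. So it suffices to show that $\Sigma Q=0$.

Since $p_\otimes$ is symmetric monoidal, $p_\otimes(S^1)\otimes p_\otimes u=p_\otimes(\Sigma u)$ is invertible. Therefore
$$p_\otimes(S^1)\otimes Q=0.\tag{8}$$

The simplicial circle has $n$-simplices $\underline n_+$, where $\underline n=\{1,\dots,n\}$. Since $p_\otimes$ preserves geometric realizations,
$$p_\otimes(S^1)=\big|[n]\mapsto\gamma R_p(\underline n\times T)\big|.$$
The finite étale $S$-space $R_p(\underline n\times T)$ parametrizes functions from the fibres of $p$ to $\underline n$. Separating the constant functions from the others gives
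$$R_p(\underline n\times T)=(\underline n\times S)\sqcup U_n.$$
A simplicial operator acts on a function by composition, and sends it to the base point if any value becomes the base point. So the constant functions form a simplicial subobject. Its realization gives the diagonal $\delta:S^1\to p_\otimes(S^1)$.

Let $j:U_n\to S$ be the projection. The level sets of the universal function split $T\times_SU_n$ into finite étale pieces $p_a:T_a\to U_n$. Each has degree less than $d$ everywhere, because the function is constant on no fibre. By induction,
$$j^*p_\otimes u=\bigotimes_{a=1}^n(p_a)_\otimes(u|_{T_a})$$
is a $\Sigma$-equivalence. Thus $j^*Q=0$, and $\gamma U_n\otimes Q=0$ by (7).

It follows that $\delta\otimes Q$ is the realization of a degreewise equivalence. By (8), $\Sigma Q\simeq p_\otimes(S^1)\otimes Q=0$. ∎

The ∞-category $H^{F,\rm gp}(S)$ is the localization of $P^F(S)$ at (a), (b) and (c). By Proposition 6, the argument of §4 applies to this larger class. So $H^{F,\rm gp}$ and $H^F\to H^{F,\rm gp}$ are normed. The functors $j_\sharp$ preserve (a), (b) and (c), so the adjunctions $j_\sharp\dashv j^*$ also pass to these localizations.

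## 6. Proof of Theorem B

We use four published results, as does [S1]. None of them concerns the interaction of norms with transfers.

* **(R1)** [BH, Prop. 4.1]. Let $\mathcal C$ be a compactly generated presentably symmetric monoidal ∞-category whose compact objects are closed under finite tensor products. Let $x$ be a compact object such that the cyclic permutation of $x^{\otimes3}$ is homotopic to the identity. Then $\mathcal C\to\mathcal C[x^{-1}]$ is also the universal map inverting $x$ in $\mathrm{CAlg}(\mathrm{Cat}_\infty^{\rm sift})$.
* **(R2)** [BH, Prop. 3.13]. For $p:T\to S$ finite étale, $p_\otimes\mathbf T\in H_\bullet(S)$ is the Thom space of $R_p\mathbb A^1$. In particular it becomes invertible in $SH(S)$.
* **(R3)** [Ho, Thm. 18]. The functor $SH(S)\to SH^{\rm fr}(S)$ is an equivalence.
* **(R4)** [E1, Thm. 3.5.14]. For $k$ perfect, the resulting functor $H^{\rm fr,gp}(k)\to SH(k)$ is fully faithful with image $SH^{\rm veff}(k)$.

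Results (R2) and (R3) are stated for schemes. They are Nisnevich-local on $S$, and every $S\in\mathcal B$ is Nisnevich-locally affine. So they hold over $\mathcal B$.

### 6.1 The normed functor

Result (R1) applies to $\mathbf T\in H^F(S)$. The generators $\gamma X$ are compact because Nisnevich descent is a finite-limit condition. The condition on the cyclic permutation is inherited from $H_\bullet(S)$.

By (R2) and Theorem A, each $p_\otimes f^*\mathbf T$ becomes invertible in $SH^F(S)$. So Lemma 5, applied in $\mathrm{CAlg}(\mathrm{Cat}_\infty^{\rm sift})$, makes $H^F\to SH^F$ normed, compatibly with (1). For $F=+$ this is the definition of the norms on $SH$. By (R3), $SH\to SH^{\rm fr}$ is a normed equivalence.

The resulting normed functor $H^{\rm fr}\to SH$ preserves colimits and has stable target, so it inverts (c). By Lemma 5, with $\mathcal J=\mathrm{Span}^{op}\times[1]$, it factors through a normed functor
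$$\Phi:H^{\rm fr,gp}\to SH.$$
Each $\Phi_S$ preserves colimits and sends $\gamma X$ to $\Sigma^\infty_+X$. Checking on these generators shows that $\Phi$ commutes with $j_\sharp$.

### 6.2 Normed algebras

Let $D$ be a normed ∞-category, and restrict it to spans in $\mathrm{Sm}_S$. A *normed algebra* in $D$ over $S$ is a section $A$ of the associated cocartesian fibration that is cocartesian over $\mathrm{Sm}_S^{op}$. By cancellation, it is equivalent to ask that $j^*A_S\to A_U$ be invertible for every structure map $j:U\to S$. In particular, evaluation $\mathrm{NAlg}(D|S)\to D(S)$ is conservative.

Pullback preserves very effective spectra. So $\mathrm{NAlg}(SH^{\rm veff}|S)$ is the full subcategory of $\mathrm{NAlg}(SH|S)$ where $A_S$ is very effective.

**Lemma 7.** *Let $\Phi:D\to D'$ be a normed functor. Suppose that smooth pullbacks have left adjoints $j_\sharp$ commuting with $\Phi$, and that each $\Phi_U$ has a right adjoint $\Psi_U$. Then $\Phi_S\dashv\Psi_S$ lifts to an adjunction between $\mathrm{NAlg}(D|S)$ and $\mathrm{NAlg}(D'|S)$.*

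*Proof.* A map of cocartesian fibrations with fibrewise right adjoints has a relative right adjoint [HA, dual of 7.3.2.6]. This gives an adjunction on sections, computed objectwise. The left adjoint preserves normed algebras because it preserves cocartesian edges. The right adjoint preserves them because $j^*\Psi_S\to\Psi_Uj^*$ is invertible: it arises from $j_\sharp\Phi_U\simeq\Phi_Sj_\sharp$ by passing to right adjoints. ∎

Apply Lemma 7 to $\Phi:H^{\rm fr,gp}\to SH$ over $\mathrm{Spec}\,k$. The unit and counit can be tested after evaluation at $\mathrm{Spec}\,k$. By (R4), the unit is always invertible, and the counit is invertible exactly on the very effective normed algebras. This proves Theorem B. ∎

### 6.3 Normed orientations

Shin's main application now follows as in [S1, §6.2]. Apply Lemma 7 to $P^{\rm fr}\to P^F$ for the four flavours in the square of (1). The right adjoints send the units to the moduli presheaves $M^F=\mathrm{Map}_{C^F(S)}(-,S)$. These therefore form a commutative square of normed algebras in $P^{\rm fr}$. The normed functor $P^{\rm fr}\to SH$ carries it to a square in $\mathrm{NAlg}(SH|S)$.

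The images of $M^{\rm orfsyn}$ and $M^{\rm fsyn}$ are $\mathrm{MSL}$ and $\mathrm{MGL}$ [E2, Thms. 3.4.1, 3.4.3]. Suppose $S$ is essentially smooth over a Dedekind scheme and $2\in\mathcal O_S^\times$. Then the images of $M^{\rm orfgor}$ and $M^{\rm fflat}$ are $\mathrm{ko}$ and $\mathrm{kgl}$, by [HJNY, Thm. 3.1], [HJNTY, Thm. 3.1] and [Ba2, Thm. 1.1]. We obtain the square of normed spectra of [S1, Thm. 1.3]:
$$\begin{array}{ccc}\mathrm{MSL}&\to&\mathrm{MGL}\\ \downarrow&&\downarrow\\ \mathrm{ko}&\to&\mathrm{kgl}.\end{array}$$
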